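\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcounter{claim}
\newenvironment{proof}
  {\noindent\setcounter{claim}{0}{\sc proof --- }}
  {\unskip\nobreak\hfill$\Box$\par\vspace{2ex}}
\newenvironment{claim}
  {\par\vspace{1ex}\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}
  {\par\vspace{1ex}}
\newenvironment{proofclaim}
  {\noindent\ignorespaces}
  {\unskip\ This proves~(\arabic{claim}).\par\vspace{1ex}}

\begin{document}

\title{A short proof of a quadratic $\chi$-bound\\ for long-unichord-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A graph is \emph{long-unichord-free} if none of its cycles of length
  at least~5 has exactly one chord.  Pham and Trotignon proved that
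  such a graph can be colored with $\binom{\omega+2}{3}$ colors, where
  $\omega$ is its clique number.  We give a short and self-contained
  proof that $\omega^2$ colors are enough.  It uses no earlier
  decomposition theorem and no result on perfect graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are finite and have no loops or parallel edges.  We write
$\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for
the size of a largest clique.  Following Gy\'arf\'as~\cite{Gy}, a
class of graphs is \emph{$\chi$-bounded by} a function $f$ if
$\chi(H)\le f(\omega(H))$ whenever $H$ is an induced subgraph of a
member of the class.

A graph is \emph{unichord-free} if none of its cycles has exactly one
chord, and \emph{long-unichord-free} if this holds for its cycles of
length at least~5.  Both properties pass to induced subgraphs.
Trotignon and Vu\v skovi\'c~\cite{TV} decomposed unichord-free graphs
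and deduced that they satisfy $\chi\le\max(3,\omega)$.  Pham and
Trotignon~\cite{PT} proved that long-unichord-free graphs are
$\chi$-bounded by the function
\[ f_3(x)=\binom{x+2}{3}. \]
Their proof combines the decomposition theorem of~\cite{TV}, the one
for cap-free graphs of Conforti, Cornu\'ejols, Kapoor and
Vu\v skovi\'c~\cite{CCKV}, and the closure of perfect graphs under
several operations.  Its main step is a long case analysis, which
shows that a hierarchy of properties about sets meeting all maximal
cliques is preserved by each operation.  The Petersen graph is then
examined separately.  We know of no other proof of their theorem.
Here we prove the following from scratch.

{
\renewcommand{\thetheorem}{\ref{th:main}}
\begin{theorem}
  Long-unichord-free graphs are $\chi$-bounded by $x\mapsto x^2$, and
  hence by $f_3$.
\end{theorem}
\addtocounter{theorem}{-1}
}

The proof needs a single kind of decomposition, relative to a root
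vertex $r$, which we call an \emph{$r$-junction} (see
Section~\ref{sec:junc}).

{
\renewcommand{\thetheorem}{\ref{th:dec}}
\begin{theorem}
  Let $G$ be a connected and anticonnected long-unichord-free graph,
  and let $r\in V(G)$.  Then $G$ is triangle-free or has an
  $r$-junction.
\end{theorem}
\addtocounter{theorem}{-1}
}

We give weights to the vertices and ask for $k^2$ colors at a vertex
of weight~$k$.  We also ask that few colors appear around the root.
Colorings of this kind are glued along a junction by permuting colors,
just as along a clique cutset.  Triangle-free graphs need no
decomposition at all, because their distance levels turn out to be
bipartite.

Several ideas come from earlier work.  Junctions are a variant of the
amalgams of Burlet and Fonlupt~\cite{BF}, and Theorem~\ref{th:dec} is
modeled on the decomposition of~\cite{CCKV}.  Replacing a homogeneous
set by a weighted vertex is a standard device, see~\cite{CPST,Pe}.
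Inductions that constrain the coloring around a chosen vertex appear
in~\cite{TV} and in the proof by Kim, Kwon, Oum and
Sivaraman~\cite{KKOS} that 1-joins preserve polynomial $\chi$-bounds;
the constraints of~\cite{PT} play a similar role.
Lemma~\ref{l:two}(a) is an analogue of McKee's observation~\cite{McK}
that minimal separators of unichord-free graphs are stable.  Aboulker
and Bousquet~\cite{AB} used distance levels for cycles with two or
three chords.  Hajebi~\cite{Ha} used levels and homogeneous sets to
avoid a structure theorem for bull-free graphs, and the last step of
our proof of Theorem~\ref{th:dec} resembles one of his.  No result of
these papers is used in our proofs.

\subsection*{Outline of the paper}

Section~\ref{sec:junc} defines junctions.  Section~\ref{sec:prop}
introduces the coloring property and shows how it passes through a
junction.  Section~\ref{sec:struc} contains all that we need about
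the structure of long-unichord-free graphs.  The bound is deduced in
Section~\ref{sec:chi}, and Section~\ref{sec:open} discusses how far
it could be improved.

\section{Junctions and their blocks}
\label{sec:junc}

We identify a set of vertices with the subgraph that it induces.  A
set is \emph{anticonnected} if its complement graph is connected, and
its \emph{anticomponents} are the components of the complement graph.
Two disjoint sets are \emph{complete} to each other if all edges
between them are present, and \emph{anticomplete} if none is.  So
distinct anticomponents of a set are complete to each other.  A vertex
outside a set $X$ is \emph{mixed} on $X$ if it has both a neighbor and
a non-neighbor in~$X$.  We write $N(X)$ for the set of vertices
outside $X$ with a neighbor in $X$, and $N[v]=N(v)\cup\{v\}$.

Let $r$ be a vertex of a graph $G$.  An \emph{$r$-junction} of $G$ is
a partition $(D,A_1,\dots,A_m,R)$ of $V(G)$, where $m\ge1$ and only
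$R$ may be empty, with the following properties.  We put
$S=A_1\cup\dots\cup A_m$.
\begin{itemize}
\item $r\in D$, and $D$ is anticomplete to $R$.
\item The sets $A_i$ are pairwise complete, and no vertex of $D$ is
  mixed on any of them.
\item Some vertex $v\in D$ is complete to $S$.
\item $|D|\ge2$ and $|S\cup R|>m$.
\end{itemize}
Choose a vertex $a_i$ in each $A_i$.  The \emph{blocks} of the
junction are
\[ G_1=G[D\cup\{a_1,\dots,a_m\}] \qquad\text{and}\qquad
   G_2=G[\{v\}\cup S\cup R]. \]
By the last condition, both are proper induced subgraphs of $G$.  The
neighborhood of $v$ in $G_2$ is exactly $S$.

\section{A property closed under junctions}
\label{sec:prop}

A \emph{weighting} of $G$ is a map $w$ from $V(G)$ to the positive
integers.  For $X\subseteq V(G)$, let $\omega_w(X)$ be the largest
total weight of a clique in $X$.  A \emph{$w$-coloring} $c$ gives to
each vertex $u$ a set $c(u)$ of $w(u)^2$ colors, so that adjacent
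vertices get disjoint sets.  We write $c(X)$ for the set of colors
that appear on $X$, and we call $X$ \emph{cheap} if
\[ |c(X)|\le\omega_w(X)^2. \]
A union of pairwise complete cheap sets is cheap.  Indeed, $\omega_w$
is additive over such a union, and $\sum x_i^2\le(\sum x_i)^2$ for
non-negative $x_i$.

A $w$-coloring is \emph{good for} a vertex $r$ if $V(G)$ and all
anticomponents of $N(r)$ are cheap.  We say that $G$ has
\emph{Property~$W$} if for every weighting $w$ and every vertex $r$,
some $w$-coloring of $G$ is good for $r$.

\begin{lemma}
  \label{l:glue}
  Let $G$ be a graph whose proper induced subgraphs have Property~$W$,
  let $w$ be a weighting of $G$, and let $r\in V(G)$.  If $G$ is not
  connected, or is not anticonnected, or has an $r$-junction, then
  some $w$-coloring of $G$ is good for $r$.
\end{lemma}

\begin{proof}
  Put $\Omega=\omega_w(V(G))$.  If $G$ is not connected, take a good
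  coloring of each component with colors in $\{1,\dots,\Omega^2\}$,
  using the root $r$ in the component that contains it.  Their union
  is good for $r$.

  If $G$ is not anticonnected, take good colorings of its
  anticomponents with pairwise disjoint sets of colors, using the root
  $r$ in the anticomponent $H$ that contains it.  Then $V(G)$ is a
  union of pairwise complete cheap sets, so it is cheap.  An
  anticomponent of $N(r)$ is an anticomponent of $N(r)\cap H$ or
  of~$G$, so it is cheap too.

  Now suppose that $G$ has an $r$-junction, with the notation of
  Section~\ref{sec:junc}.  Define a weighting $w_1$ of $G_1$ by
  $w_1=w$ on $D$ and $w_1(a_i)=\omega_w(A_i)$.  Call a subset $X$ of
  $D\cup S$ \emph{saturated} if it contains every $A_i$ that it meets.
  Since no vertex of $D\cup S$ outside $A_i$ is mixed on $A_i$, a
  saturated set $X$ satisfies
  \[ \omega_{w_1}(X\cap V(G_1))=\omega_w(X). \]
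  In particular $\omega_{w_1}(V(G_1))\le\Omega$.  Let $c_1$ be a
  $w_1$-coloring of $G_1$ that is good for~$r$, and let $c_2$ be a
  $w$-coloring of $G_2$ that is good for~$v$, both with colors in
  $\{1,\dots,\Omega^2\}$.

  Each $A_i$ is a union of anticomponents of $S=N_{G_2}(v)$, so it is
  cheap for~$c_2$.  That is, $|c_2(A_i)|\le|c_1(a_i)|$.  The sets
  $c_2(A_i)$ are pairwise disjoint, and so are the sets $c_1(a_i)$.
  After permuting the colors of $c_2$, we therefore have
  $c_2(A_i)\subseteq c_1(a_i)$ for all $i$.  Let $c$ agree with $c_1$
  on $D$ and with $c_2$ on $S\cup R$.  A vertex of $D$ with a neighbor
  in $A_i$ is adjacent to $a_i$, so $c$ is a $w$-coloring of $G$.  It
  uses at most $\Omega^2$ colors.

  It remains to show that every anticomponent $A$ of $N(r)$ is cheap.
  Note that $N(r)$ is saturated, since $r\in D$.  If $A\subseteq A_i$
  for some $i$, then $A$ is an anticomponent of $S$, and it is cheap
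  by the choice of $c_2$.  Otherwise, whenever $A$ meets $A_i$, some
  vertex of $A\sm A_i$ has a non-neighbor in $A_i$.  This vertex is in
  $D$, so it is anticomplete to $A_i$, and hence $A_i\subseteq A$.
  Thus $A$ is saturated, and $A'=A\cap V(G_1)$ is an anticomponent of
  $N_{G_1}(r)$.  Since $c(A)\subseteq c_1(A')$, we get
  $|c(A)|\le\omega_{w_1}(A')^2=\omega_w(A)^2$.
\end{proof}

\section{Structure of long-unichord-free graphs}
\label{sec:struc}

Throughout this section, $G$ is a long-unichord-free graph.  We begin
with two lemmas on the way in which vertices attach to a connected
set.

\begin{lemma}
  \label{l:two}
  Let $C$ and $D$ be disjoint connected sets, anticomplete to each
  other.  Let $x,y$ be distinct vertices outside $C\cup D$, each with
  a neighbor in $C$ and a neighbor in $D$.
  \begin{itemize}
  \item[(a)] If $x$ and $y$ are adjacent, then they have a common
    neighbor in $D$.
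  \item[(b)] If $x$ and $y$ are non-adjacent and have a common
    neighbor in $D$, then they have the same neighbors in $D$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $Q$ be a shortest path from $x$ to $y$ whose interior is
  non-empty and contained in $C$.

  For (a), choose a path $P$ in the same way with interior in $D$.
  The only chord of the cycle $P\cup Q$ is $xy$.  So this cycle has
  length~4, and $P$ has exactly one interior vertex.

  If (b) fails, let $P$ be a shortest path in $D$ from a vertex $a$
  adjacent to exactly one of $x,y$ to a vertex $b$ adjacent to both.
  The interior of $P$ is anticomplete to $\{x,y\}$.  If, say, $a$ is
  adjacent to $x$, then the cycle $xaPbyQx$ has length at least~5 and
  its only chord is $xb$, a contradiction.
\end{proof}

\begin{lemma}
  \label{l:three}
  Let $p$ be a vertex and $F$ a component of $G\sm N[p]$.  Let $x,y,t$
  be distinct neighbors of $p$ such that $xy$ is the only edge among
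  them.  If $t$ has a neighbor in $F$, then $x$ and $y$ have the same
  neighbors in $F$.
\end{lemma}

\begin{proof}
  Suppose that $z\in F$ is adjacent to $x$ and not to $y$.  Let $P$ be
  an induced path from $t$ to $z$ in $F\cup\{t\}$, and let $a$ be its
  first vertex adjacent to $x$ or~$y$.  Note that $a\ne t$.  If $a$ is
  adjacent to only one of $x,y$, then one of $ptPaxyp$ and $ptPayxp$
  is a cycle of length at least~5 with exactly one chord.  So $a$ is
  adjacent to both, and $a\ne z$.  Let $b$ be the first neighbor of
  $x$ after $a$ on~$P$.  The cycle $ptPbxp$ has length at least~5 and
  its only chord is $xa$, a contradiction.
\end{proof}

The next lemma is all that we need about the triangle-free case.

\begin{lemma}
  \label{l:levels}
  Suppose that $G$ is triangle-free, and let $r\in V(G)$.  For every
  $k$, the set $L_k$ of vertices at distance $k$ from $r$ is
  bipartite.
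\end{lemma}

\begin{proof}
  As $G$ has no triangle, no edge $xy$ and sets $C,D$ satisfy the
  hypotheses of Lemma~\ref{l:two}.  We call such a triple $(xy,C,D)$
  \emph{forbidden}.

  The sets $L_0$ and $L_1$ are stable.  Suppose that $k\ge2$ and that
  $Z$ is a shortest odd cycle in $L_k$.  It is induced and has length
  at least~5.  The set $U=L_0\cup\dots\cup L_{k-2}$ is connected and
  anticomplete to $Z$, and every vertex of $L_{k-1}$ has a neighbor in
  it.  For $p\in L_{k-1}$, put $Z_p=N(p)\cap Z$.  These sets
  cover~$Z$.

  \begin{claim}
    Every $Z_p$ has at most two elements.
  \end{claim}

  \begin{proofclaim}
    Otherwise some path of $Z$ contains exactly three neighbors of
    $p$, two of which are its ends.  These three are pairwise
    non-adjacent, so the path forms with $p$ a cycle of length at
    least~6 with exactly one chord.
  \end{proofclaim}

  \begin{claim}
    \label{c:part}
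    Any two sets $Z_p$, $Z_q$ are equal or disjoint.
  \end{claim}

  \begin{proofclaim}
    Suppose that $a\in Z_p\cap Z_q$ and $c\in Z_p\sm Z_q$.  Since
    $|Z_q|\le2$, one of the two paths of $Z$ from $a$ to $c$, say $P$,
    contains no neighbor of $q$ other than $a$.  Then
    $(pa,\,P\sm\{a\},\,U\cup\{q\})$ is forbidden.
  \end{proofclaim}

  So the non-empty sets $Z_p$ partition $Z$ into parts of size 1 or~2.
  Since $Z$ is odd, $Z_p=\{a\}$ for some $p$ and $a$.  Let $b',a,b,d$
  be consecutive vertices of~$Z$, and choose $q,s\in L_{k-1}$ with
  $b\in Z_q$ and $d\in Z_s$.  By~(\ref{c:part}), $a\notin Z_q$.  Each
  of the three possibilities for $Z_q$ now gives a contradiction.
  \begin{itemize}
  \item If $Z_q=\{b\}$, then $(ab,\,Z\sm\{a,b\},\,U\cup\{p,q\})$ is
    forbidden.
  \item If $Z_q=\{b,c\}$ with $c\ne b'$, let $P$ be the path of
    $Z\sm\{b',a,b\}$ from $d$ to~$c$.  Then $(qb,\,P,\,U\cup\{p,a\})$
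    is forbidden.
  \item If $Z_q=\{b,b'\}$, then $s$ is anticomplete to $\{a,b'\}$
    by~(\ref{c:part}), and so is $d$ because $Z$ has length at
    least~5.  Then $(qb,\,\{a,b'\},\,U\cup\{s,d\})$ is forbidden.
  \end{itemize}
  Hence $L_k$ contains no odd cycle.
\end{proof}

We turn to the decomposition theorem.

\begin{theorem}
  \label{th:dec}
  Let $G$ be a connected and anticonnected long-unichord-free graph,
  and let $r\in V(G)$.  Then $G$ is triangle-free or has an
  $r$-junction.
\end{theorem}

\begin{proof}
  Suppose that $G$ has no $r$-junction.  We use this only through the
  first two claims.

  \begin{claim}
    \label{c:mixed}
    If $M\subseteq V(G)\sm\{r\}$ and $|M|\ge2$, then some vertex
    outside $M$ is mixed on $M$.
  \end{claim}

  \begin{proofclaim}
    Suppose not, and put $D=V(G)\sm M$.  Since $G$ is connected and
    anticonnected, some vertex of $D$ is complete to $M$ and another
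    is anticomplete to~$M$.  So $(D,M,\emptyset)$ is an $r$-junction.
  \end{proofclaim}

  \begin{claim}
    \label{c:far}
    Let $p$ be a vertex and $F$ a component of $G\sm N[p]$.  Every
    connected set of size at least~2 that contains $p$ and $r$ meets
    $N(F)$.
  \end{claim}

  \begin{proofclaim}
    Put $S=N(F)$, a non-empty subset of $N(p)$.  Suppose that such a
    set avoids~$S$, and let $D$ be the component of $G\sm S$ that
    contains it.  Note that $F$ is another component of $G\sm S$.  Any
    two non-adjacent vertices of $S$ have neighbors in $F$ and have
    the common neighbor $p$ in $D$.  By Lemma~\ref{l:two}(b), they
    have the same neighbors in $D$.  So no vertex of $D$ is mixed on
    any of the anticomponents $A_1,\dots,A_m$ of $S$, and
    $(D,A_1,\dots,A_m,V(G)\sm(D\cup S))$ is an $r$-junction, with
    $v=p$.
  \end{proofclaim}

  Put $B=N(r)$ and $T=V(G)\sm N[r]$.  By~(\ref{c:far}) applied to
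  $p=r$ and the set $\{r,x\}$, every $x\in B$ has a neighbor in every
  component $F$ of $T$.  So Lemma~\ref{l:two} applies to any two
  vertices of $B$, with $C=\{r\}$ and $D=F$.

  \begin{claim}
    \label{c:twins}
    No two vertices of $B$ have the same neighbors in $T$.
  \end{claim}

  \begin{proofclaim}
    Let $M$ be a maximal subset of $B$ whose members have the same
    neighbors in~$T$, and suppose that $|M|\ge2$.  By~(\ref{c:mixed}),
    some $z\notin M$ has a neighbor $x$ and a non-neighbor $y$ in $M$.
    Necessarily $z\in B$.  In each component $F$ of~$T$, the vertices
    $z$ and $x$ have a common neighbor by Lemma~\ref{l:two}(a).  It is
    also a neighbor of $y$, so $z$ and $y$ have the same neighbors in
    $F$ by Lemma~\ref{l:two}(b).  This contradicts the maximality
    of~$M$.
  \end{proofclaim}

  \begin{claim}
    \label{c:stable}
    $B$ is stable.
  \end{claim}

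  \begin{proofclaim}
    First, every $x\in B$ has a non-neighbor in $B\sm\{x\}$.  Indeed,
    $G\sm N[x]$ has a component $F$ because $G$ is anticonnected.  If
    $N[r]\subseteq N[x]$, then $\{x,r\}$ avoids $N(F)$, contrary
    to~(\ref{c:far}).  Second, for every edge of $B$, every other
    vertex of $B$ is adjacent to one of its ends.  This follows
    from~(\ref{c:twins}) and Lemma~\ref{l:three} with $p=r$.

    Suppose that $xy$ is an edge of $B$, and let $x',y'\in B$ be
    non-neighbors of $x,y$ respectively.  The second fact, applied to
    $xy$ and then to $xy'$, shows that $xyx'y'x$ is an induced cycle.
    By~(\ref{c:twins}), $x$ and $x'$ do not have the same neighbors in
    some component $F$ of $T$.  By Lemma~\ref{l:two}, they have no
    common neighbor in $F$, whereas $x$ and $y$ have a common neighbor
    $z\in F$.  So $z$ is not adjacent to $x'$.  Since $xy$ is not the
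    only chord of the cycle $xzyx'y'x$, the vertex $z$ is adjacent
    to~$y'$.

    By Lemma~\ref{l:two}(b), $y$ and $y'$ have the same neighbors in
    $F$.  They also have the same neighbors in $T\sm F$, by
    Lemma~\ref{l:two}(b) with $C=\{z\}$ and $D=(T\sm F)\cup\{x'\}$.
    This contradicts~(\ref{c:twins}).
  \end{proofclaim}

  Suppose now that $G$ has a triangle.  Among the vertices that lie in
  a triangle, let $p$ be closest to $r$.  By~(\ref{c:stable}),
  $p\ne r$.  Let $P$ be a shortest path from $p$ to~$r$, and let $t$
  be the neighbor of $p$ on $P$.  Let $M$ be a component of $N(p)$
  with at least two vertices.  Every vertex of $M$ lies in a triangle,
  so $r,t\notin M$, and $t$ is anticomplete to $M$.

  By~(\ref{c:mixed}), some vertex $z$ is mixed on $M$.  Since $M$ is
  connected, it has an edge $xy$ such that $z$ is adjacent to $x$ and
  not to $y$.  Since $M$ is a component of $N(p)$, the vertex $z$ lies
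  in a component $F$ of $G\sm N[p]$.  By~(\ref{c:far}), $P$ meets
  $N(F)$.  But $N(F)\subseteq N(p)$ and $P\cap N(p)=\{t\}$, so $t$ has
  a neighbor in $F$.  This contradicts Lemma~\ref{l:three}.
\end{proof}

\section{$\chi$-bounding long-unichord-free graphs}
\label{sec:chi}

\begin{lemma}
  \label{l:W}
  Every long-unichord-free graph has Property~$W$.
\end{lemma}

\begin{proof}
  We use induction on the number of vertices.  Let $G$ be
  long-unichord-free, let $w$ be a weighting, let $r\in V(G)$, and put
  $\Omega=\omega_w(V(G))$.  By Lemma~\ref{l:glue} and
  Theorem~\ref{th:dec}, we may assume that $G$ is connected and
  triangle-free.

  For each vertex $u$, let $\alpha(u)\in\{0,1\}$ be the parity of its
  distance from $r$.  By Lemma~\ref{l:levels}, some map
  $\beta:V(G)\to\{0,1\}$ is a proper coloring of every $L_k$, and we
  may take $\beta=0$ on the stable set $L_1=N(r)$.  Any two adjacent
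  vertices differ in $\alpha$ or in $\beta$.  Put
  $I_0(k)=\{1,\dots,k\}$ and $I_1(k)=\{\Omega-k+1,\dots,\Omega\}$, and
  define
  \[ c(u)=I_{\alpha(u)}(w(u))\times I_{\beta(u)}(w(u))
     \ \subseteq\ \{1,\dots,\Omega\}^2. \]
  If $uu'$ is an edge, then $w(u)+w(u')\le\Omega$.  So the projections
  of $c(u)$ and $c(u')$ are disjoint in a coordinate where $u$ and
  $u'$ differ.  Thus $c$ is a $w$-coloring and $V(G)$ is cheap.

  Finally, $N(r)$ is stable, so it has no anticomponent other than
  itself.  Both $\alpha$ and $\beta$ are constant on it, so the sets
  $c(u)$ with $u\in N(r)$ are nested.  Hence $N(r)$ is cheap.
\end{proof}

\begin{theorem}
  \label{th:main}
  Long-unichord-free graphs are $\chi$-bounded by $x\mapsto x^2$, and
  hence by $f_3$.
\end{theorem}

\begin{proof}
  An induced subgraph $H$ of a long-unichord-free graph is
  long-unichord-free.  Lemma~\ref{l:W} with all weights equal to~1
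  gives $\chi(H)\le\omega(H)^2$.  Moreover,
  $f_3(x)-x^2=x(x-1)(x-2)/6\ge0$ for every integer $x\ge0$.
\end{proof}

\section{Open questions}
\label{sec:open}

We have not tried to optimize the exponent in Theorem~\ref{th:main}.
Iterated substitution, as in~\cite{CPST}, shows that it cannot be
lowered to~1.  Let $H_0$ be a single vertex, and obtain $H_{k+1}$ by
substituting a copy of $H_k$ for each vertex of a 5-cycle.  Then $H_k$
has $5^k$ vertices, and its largest cliques and stable sets have size
$2^k$.  So $\chi(H_k)\ge\omega(H_k)^{\log_2(5/2)}$.

These graphs are long-unichord-free.  By induction, it is enough to
check that a cycle $Z$ of length at least~5 with one chord has no
proper subset $M$ of size at least~2 on which no other vertex is
mixed.  As $Z$ has no cutvertex and no vertex adjacent to all others,
such a set has $|N(M)|\ge2$.  So some 4-cycle alternates between $M$
and $N(M)$.  It consists of the two ends of the chord and two vertices
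of degree~2, say $u\in M$ and $u'\in N(M)$.  The end of the chord that
lies in $M$ has a third neighbor, adjacent to neither $u$ nor $u'$.
This neighbor can be neither inside $M$ nor outside $M$, a
contradiction.

What is the infimum of the numbers $a$ such that long-unichord-free
graphs satisfy $\chi=O(\omega^a)$?  In particular, is it
$\log_2(5/2)$?

\end{document}
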